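\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Testing the black hole area law with Kerr shadows\\ of arbitrary spin and inclination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeated imaging of one black hole can test Hawking's area theorem, but the existing test treats the hole as nonrotating. We remove this assumption. For any spin $\chi$ and any fixed spin axis, we prove that a change of the shadow diameter by a factor $k$ corresponds to a change of the horizon area by $k^2B^\nu$, where $B$ is the factor by which $1+\sqrt{1-\chi^2}$ changes and $5/9\le\nu\le1$. Both limits are optimal. If the mass changes by a factor $\mu$, the area law requires the largest or the smallest diameter to change by a factor of at least $\min(\mu,\mu^{5/9})$, whatever happens to the spin vector. We also obtain the horizon area explicitly from any noncircular shadow, without prior knowledge of mass, spin or inclination. At constant spin, published ring diameters of M87* give $\Delta A/A_0=0.06^{+0.17}_{-0.21}$ between 2017 and 2018.
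\end{abstract}
\maketitle

\section{Introduction}
General relativity has passed every weak-field test so far \cite{Will}, and its predictions for horizons can now be examined too. Among them is Hawking's theorem \cite{Hawking}: given the null energy condition and cosmic censorship, the horizon area cannot decrease.

One way to check this law is to compare the areas before and after a binary merger. This was done for GW150914 \cite{Isi} and, at about $4.4\,\sigma$, for GW250114 \cite{GW250114}; see \cite{Chung,Tang} for recent extensions. Another way, introduced by Wang \cite{Wang}, is to follow a single black hole with the Event Horizon Telescope (EHT). That work found fractional area changes of M87* and Sgr A* compatible with zero, with errors of about $0.22$ over one to four days. It converted ring diameters to areas with the Schwarzschild formula, arguing that rotation is unimportant for a distant observer. However, spin affects both the horizon and the shadow at any distance. We will see that two Kerr black holes with identical shadows can differ in area by 42\%. A growing shadow therefore does not by itself confirm the law, and a shrinking one does not refute it.

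The relation between the two sizes has been only partly understood. Shadow growth under accretion \cite{Mishra,Vertogradov} and bounds on the shadow by the horizon \cite{LuLyu,Hod} have been studied in spherical symmetry. Feng and L\"u \cite{FengLu} conjectured such bounds for rotating holes. For Kerr they used plots to check monotonicity in the spin for polar and equatorial observers, and used expansions and numerical samples at other inclinations. Gralla and Lupsasca \cite{GL} described Bardeen's shadow \cite{Bardeen} by its support function and widths, which are interferometric observables. They found the support function for an equatorial observer (see also \cite{GPL}) and noted that the general case requires solving a sextic. The spin has been extracted from distortion parameters \cite{HM}, curvature radii \cite{Wei} and diameters \cite{Paugnat}. Continuous degeneracies of off-axis shadows were excluded in \cite{Mars}. Most recently, Hioki \cite{Hioki} proved that an arc of the shadow boundary fixes spin and inclination, provided that the screen scale in units of the mass is known.

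In this work we express the support function of every Kerr shadow as a one-variable minimum. This lets us control how the shadow responds to spin without solving the sextic. We obtain an optimal relation between the changes of diameter and area (Theorem~\ref{t1}), a test of the area law that needs no information on the spin (Corollary~\ref{c1}), and the horizon area itself in terms of the shadow (Theorem~\ref{t2}). To our knowledge these results are new. The horizon--shadow--mass inequalities of \cite{FengLu} follow for Kerr at all inclinations.

Section II develops the geometry, and Section III lists the measurements. Section IV contains the main theorems and the constraints. Section V discusses their scope.

\section{Methodology}
We set $G=c=1$. At each epoch the source is a Kerr black hole of mass $M$ and spin $a=\chi M$, seen from far away at inclination $i\in[0,\pi/2]$. We write $\chi=\sin\zeta$ with $0\le\zeta<\pi/2$. The horizon area and its fractional change between an initial and a final epoch are
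\begin{equation}
A=8\pi M^2(1+\cos\zeta),\qquad \epsilon=\frac{A_f}{A_0}-1 . \label{area}
\end{equation}
The area law is the statement $\epsilon\ge0$.

Put $u=a\cos i$, $v=a\sin i$, $\Sigma=r^2+u^2$ and $\Delta=r^2-2Mr+a^2$, and let $r_+$ be the larger root of $\Delta$. A photon with impact parameters $(\lambda,\eta)$ has the radial potential
\[
\mathcal R=(r^2+a^2-a\lambda)^2-\Delta\,[\eta+(\lambda-a)^2].
\]
Its screen position $(\alpha,\beta)$ satisfies $\lambda=-\alpha\sin i$ and $\eta=\beta^2+(\alpha^2-a^2)\cos^2i$ \cite{Bardeen}. In terms of the shifted position $\bm x=(x_1,x_2)=(\alpha+v,\beta)$,
\[
\mathcal R=(\Sigma+vx_1)^2-\Delta|\bm x|^2 .
\]
A ray traced backwards reaches the horizon when $\mathcal R>0$ for all $r>r_+$. In that case $\Sigma+vx_1$ cannot vanish, so it stays positive. The shadow, including its boundary (the critical curve), is therefore
\begin{equation}
S=\{\bm x:\ \sqrt\Delta\,|\bm x|\le\Sigma+vx_1\ \text{ for all } r>r_+\}. \label{S}
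\end{equation}
As an intersection of convex sets, $S$ is convex. It is thus determined by its support function $\max_{S}\bm n\cdot\bm x$, where $\bm n=(\cos\psi,\sin\psi)$.

\begin{lemma}\label{l1}
Let $w=v\cos\psi$ and $\tau=\sqrt{M(r^2-u^2)/r}$. The support function of $S$ is
\begin{equation}
T(M,u,w)=\min_{r>M}\frac{2r(\tau+w)}{r-M}. \label{T}
\end{equation}
For $u^2+w^2<M^2$ the minimizing radius is unique, smooth in $(M,u,w)$, and strictly increasing in $w$.
\end{lemma}

\begin{proof}
Let $z=u^2/r^2$ and $P=3-6z-z^2$. The function being minimized has $r$-derivative $2M(W-w)/(r-M)^2$, where
\begin{equation}
W=\frac{(r-M)\Sigma}{2r\tau}-\tau=\frac{r\,[r(1+z)-M(3-z)]}{2\tau}. \label{W}
\end{equation}
The partial derivatives of $W(r,M,u)$ are
\begin{align}
W_r&=\frac{(r-M)P}{4\tau(1-z)}, \label{Wr}\\
W_M&=-\frac{r\,[r(1+z)+M(3-z)]}{4M\tau}. \label{WM}
\end{align}
At $r=M$ we have $W=-\sqrt{M^2-u^2}<w$, while $W\to\infty$ as $r\to\infty$. Since $P$ is nondecreasing in $r$, $W_r$ changes sign at most once, from negative to positive. Hence $W=w$ has exactly one root, and $P>0$ at and beyond it. This root is the minimizer. The implicit function theorem gives its smoothness and its monotonicity in $w$.

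From now on $r$ denotes this root, so that
\begin{equation}
2r\tau(\tau+w)=(r-M)\Sigma,\qquad T=\Sigma/\tau . \label{stat}
\end{equation}
Define $\bm\omega=\tau\bm n+(v,0)$. By Eq.~(\ref{stat}),
\[
|\bm\omega|^2=2\tau(\tau+w)-\tau^2+v^2=\Delta(r).
\]
Also $\bm n\cdot\bm\omega=\tau+w>0$, so $\Delta(r)>0$ and $r>r_+$. Every $\bm x\in S$ then satisfies
\begin{equation}
\tau\,\bm n\cdot\bm x=\bm\omega\cdot\bm x-vx_1\le\sqrt\Delta\,|\bm x|-vx_1\le\Sigma, \label{chain}
\end{equation}
that is, $\bm n\cdot\bm x\le T$.

The point $\bm x^*=2r\bm\omega/(r-M)$ has $\bm n\cdot\bm x^*=T$. To see that it lies in $S$, consider
\[
g(y)=y^2+u^2+vx_1^*-|\bm x^*|\sqrt{\Delta(y)},\qquad y>r_+ .
\]
Both inequalities in Eq.~(\ref{chain}) are equalities at $\bm x^*$, so $g(r)=0$. Moreover $g'(r)=2r-|\bm x^*|(r-M)/\sqrt\Delta=0$. Finally, $g$ is convex because $(\sqrt\Delta)''=(a^2-M^2)\Delta^{-3/2}<0$. Thus $g\ge0$ and $\bm x^*\in S$.
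\end{proof}

Since $r$ is a stationary point, Eq.~(\ref{T}) may be differentiated at fixed $r$:
\begin{equation}
T_w=\frac{2r}{r-M},\qquad T_u=-\frac{2Mu}{(r-M)\tau}. \label{grad}
\end{equation}
By the diameter of the shadow in the direction $\bm n$ we mean its width,
\begin{equation}
d(M,u,w)=T(M,u,w)+T(M,u,-w).
\end{equation}
It is even in $w$, so we take $w\ge0$ and write $(u,w)=b(\cos\phi,\sin\phi)$, where $b\le a$. As $d$ is homogeneous of degree one in $(M,u,w)$, its response to spin is
\begin{equation}
\Gamma(b,\phi)\equiv-b\,\partial_b\ln d=\frac{M\,\partial_Md}{d}-1 . \label{Gamma}
\end{equation}
The next lemma shows that this response is greatest for an edge-on view, where it can be computed.

\begin{lemma}\label{l2}
Fix $M$.

(i) The diameter $d$ is strictly decreasing in $u\ge0$ and in $w\ge0$.

(ii) At fixed $b\in(0,M)$, $d$ is strictly decreasing and $\Gamma$ is strictly increasing in $\phi\in[0,\pi/2]$.

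(iii) At $\phi=\pi/2$ and $b=M\sin\gamma$, one has $d=6\sqrt3\,M\cos(\gamma/3)$.
\end{lemma}

\begin{proof}
For $w>0$ let $r_1>r_2$ be the minimizers for $w$ and $-w$, and let $z_j=u^2/r_j^2$. Part (i) follows from Eq.~(\ref{grad}), because $2r/(r-M)$ decreases with $r$.

For (ii) take $u,w>0$ and use $\partial_\phi=u\partial_w-w\partial_u$. Equations (\ref{stat}) and (\ref{grad}) give
\[
uT_w-wT_u=2u\left[1+\frac{M(\tau+w)}{(r-M)\tau}\right]=u+\frac{2u}{1-z}.
\]
The operator $\partial_\phi$ changes sign under $w\to-w$, so
\begin{equation}
\partial_\phi d=2u\left(\frac1{1-z_1}-\frac1{1-z_2}\right)<0 . \label{dphi}
\end{equation}
We differentiate this with respect to $M$ at fixed $u$ and $w$. Using $\partial_Mr=-W_M/W_r$ and Eqs.~(\ref{Wr}) and (\ref{WM}), we find $\partial_M(1-z)^{-1}=-2\Psi(r)/M$, with
\[
\Psi(r)=\frac{z}{1-z}\cdot\frac1P\cdot\left(1+z+\frac{4M}{r-M}\right).
\]
For $r\ge r_2$ each of the three factors is positive and strictly decreasing in $r$. Therefore
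\[
\partial_\phi\partial_Md=\frac{4u}{M}\,[\Psi(r_2)-\Psi(r_1)]>0 .
\]
By (i), $\Gamma\ge0$, so $\partial_Md>0$. As $\phi$ grows, the positive numerator in Eq.~(\ref{Gamma}) increases and the denominator decreases. This proves (ii).

Part (iii) is the known equatorial case \cite{GL,GPL}. For $u=0$ put $r=4M\cos^2\vartheta$. Then $W=M\cos3\vartheta$ and $T=8M\cos^3\vartheta=2W+6M\cos\vartheta$. The values $W=\pm M\sin\gamma$ correspond to $\vartheta=\pi/6\mp\gamma/3$. Adding the two values of $T$ gives the result.
\end{proof}

By (i), the largest and smallest diameters of a shadow are
\[
d_\parallel=d(M,u,0),\qquad d_\perp=d(M,u,v).
\]
They lie along and across the projected spin axis. For $d_\perp$ we have $(b,\phi)=(a,i)$. Hence at fixed $M$ and $a>0$,
\begin{equation}
d_\parallel\ \text{increases and}\ d_\perp\ \text{decreases with } i, \label{tilt}
\end{equation}
both strictly. Comparison with $i=\pi/2$ gives
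\begin{equation}
6\sqrt3\,M\cos\frac\zeta3\le d_\perp\le d_\parallel\le6\sqrt3\,M . \label{bounds}
\end{equation}
The irreducible mass \cite{Chris} is $M_{\rm irr}=\sqrt{A/16\pi}=M\cos(\zeta/2)$. Equation (\ref{bounds}) thus proves and strengthens, for Kerr, the inequalities $6\sqrt3M_{\rm irr}\le d_\perp\le6\sqrt3M$ conjectured in \cite{FengLu}.

We will also need the case $w=0$ explicitly. With $\rho=r/M$, the condition $W=0$ reads $z=(3-\rho)/(\rho+1)$. Equations (\ref{stat}) and (\ref{grad}) then give
\begin{gather}
\frac{u^2}{M^2}=\frac{\rho^2(3-\rho)}{\rho+1},\qquad
\frac{d_\parallel^2}{M^2}=\frac{32\rho^3}{\rho^2-1}, \label{pole}\\
\Gamma(u,0)=\frac{3-\rho}{2(\rho-1)} . \label{Gpole}
\end{gather}
The first expression has $\rho$-derivative $-2\rho(\rho^2-3)/(\rho+1)^2$. So $\rho$ falls from $3$ to $1+\sqrt2$ as $u$ rises from $0$ to $M$, and $\Gamma(u,0)$ increases with $u$.

To connect with observations we assume that the angular diameter of the bright ring is $C\bar d/D$. Here $\bar d$ is the average of $d$ over directions, $D$ is the distance, and $C$ is a calibration factor, taken to be the same at both epochs. Both $C$ and $D$ then cancel in the ratio of two diameters.

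\section{Data}
For M87* we use the daily diameters $39.3\pm1.6$, $39.6\pm1.8$, $40.7\pm1.6$ and $41.0\pm1.4\ \mu$as of 2017 April 5, 6, 10 and 11 \cite{EHT4}. For Sgr A* we use $49\pm3.9$ and $50.0\pm2.5\ \mu$as of April 6 and 7 \cite{SgrA}. Both sets are taken as compiled in \cite{Wang}.

We add the campaign values for M87*, $42\pm3\ \mu$as in April 2017 \cite{EHT1} and $43.3^{+1.5}_{-3.1}\ \mu$as in April 2018 \cite{EHT2018}. The more precise value $43.9\pm0.6\ \mu$as \cite{EHT2021} is an average over three years, so it does not enter a comparison between epochs. The jet of M87* suggests $i\simeq17^\circ$ \cite{Walker}.

\section{Results}
For two epochs define
\begin{equation}
\mu=\frac{M_f}{M_0},\qquad B=\frac{1+\sqrt{1-\chi_f^2}}{1+\sqrt{1-\chi_0^2}},
\end{equation}
so that $1+\epsilon=\mu^2B$. Let $k_-$ and $k_+$ be the smaller and the larger of the two ratios $d_{\parallel,f}/d_{\parallel,0}$ and $d_{\perp,f}/d_{\perp,0}$.

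\begin{theorem}\label{t1}
(a) Suppose the spin axis is the same at both epochs. Let $k$ be the final-to-initial ratio of the diameter in any fixed direction, or of the mean diameter $\bar d$. Then
\begin{equation}
1+\epsilon=k^2B^{\nu}\quad\text{for some }\nu\in[5/9,\,1]. \label{main}
\end{equation}

(b) If the spin axis changes arbitrarily, Eq.~(\ref{main}) holds for some $k\in[k_-,k_+]$.

(c) Neither statement holds with a smaller closed interval for $\nu$.
\end{theorem}

\begin{proof}
(a) At fixed $i$ and $\psi$, the ratio $\ell=d/M$ depends only on $\zeta$. If $b=0$ for all spins, $\ell$ is constant. Otherwise $\phi$ is fixed and $b=M\sin\gamma$ is proportional to $a$, with $\gamma\le\zeta$. Thus $-\partial_\zeta\ln\ell=\Gamma\cot\zeta$. Lemma~\ref{l2} gives
\[
0\le\Gamma(b,\phi)\le\Gamma(b,\tfrac\pi2)=\tfrac13\tan\gamma\tan\tfrac\gamma3\le\tfrac13\tan\zeta\tan\tfrac\zeta3 .
\]
Convexity of the tangent gives $\tan(\zeta/3)\le\frac23\tan(\zeta/2)$. Therefore
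\begin{equation}
0\le-\partial_\zeta\ell\le\tfrac29\,\ell\,\tan\tfrac\zeta2 . \label{rate}
\end{equation}
This is linear in $\ell$, so it also holds after averaging over directions. Since $\tan(\zeta/2)=-\partial_\zeta\ln(1+\cos\zeta)$, integration from $\zeta_0$ to $\zeta_f$ yields $(\ell_f/\ell_0)^2=B^{1-\nu}$ with $0\le1-\nu\le4/9$. Hence
\begin{equation}
k^2=\mu^2B^{1-\nu}, \label{kmu}
\end{equation}
which is equivalent to Eq.~(\ref{main}).

(b) Let $I$ be the interval of values of $k$ allowed by Eq.~(\ref{kmu}). It does not depend on the inclinations. If $i_f=i_0$, the ratios for $d_\parallel$ and $d_\perp$ both lie in $I$ by (a). By Eq.~(\ref{tilt}), changing $i_f$ moves them in opposite directions, or leaves them fixed if $a_f=0$. So $k_+\ge\min I$ and $k_-\le\max I$, and $[k_-,k_+]$ meets $I$.

(c) For a face-on hole all diameters coincide. Between neighboring spins, $1-\nu$ tends to $2\Gamma(a,0)\cot\zeta\cot(\zeta/2)$. As $\chi\to0$, Eqs.~(\ref{pole}) and (\ref{Gpole}) give $\Gamma=\chi^2/9+O(\chi^4)$, so $\nu\to5/9$. As $\chi\to1$, $\Gamma$ stays bounded and $\cot\zeta\to0$, so $\nu\to1$.
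\end{proof}

The Schwarzschild estimate $\epsilon=k^2-1$ is thus exact for any Kerr hole whose dimensionless spin and axis do not change. For a fixed axis it is a lower bound on $\epsilon$ if the hole spins down, and an upper bound if it spins up. The spin can be eliminated altogether when the mass is monitored separately, for instance through stellar orbits around Sgr A*.

\begin{corollary}\label{c1}
For arbitrary spins and spin axes at the two epochs,
\begin{align}
k_+<\min(\mu,\mu^{5/9})\ &\Longrightarrow\ \epsilon<0, \label{viol}\\
k_->\max(\mu,\mu^{5/9})\ &\Longrightarrow\ \epsilon>0 . \label{conf}
\end{align}
Neither exponent, $1$ or $5/9$, can be moved towards the other. More precisely,
\begin{align*}
1+\epsilon&\le k_+^{9/2}\mu^{-5/2}\quad\text{if }k_+<\mu,\\
1+\epsilon&\ge k_-^{9/2}\mu^{-5/2}\quad\text{if }k_->\mu .
\end{align*}
\end{corollary}

\begin{proof}
If $k_+<\mu$, Theorem~\ref{t1}(b) and Eq.~(\ref{kmu}) force $B<1$ and $k_+^2\ge\mu^2B^{4/9}$. If $k_->\mu$, they force $B>1$ and $k_-^2\le\mu^2B^{4/9}$. Inserting $B=(1+\epsilon)/\mu^2$ gives the last two inequalities, which imply Eqs.~(\ref{viol}) and (\ref{conf}).

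For optimality, take the face-on pairs in the proof of Theorem~\ref{t1}(c) and scale their masses so that $\epsilon=0$. They have $k_\pm=\mu^\nu$ with $\nu$ arbitrarily close to $5/9$ or to $1$. Exchanging the epochs puts $\mu$ on either side of $1$.
\end{proof}

In particular, if the area law holds and the hole loses no mass, its largest and smallest diameters cannot both decrease.

We next ask what the image alone says about $A$. If the diameters below are given as angles, the formulas return $A/D^2$, which suffices to determine $\epsilon$.

\begin{theorem}\label{t2}
Let $\kappa=d_\perp/d_\parallel$ for a Kerr shadow.

(a) The areas compatible with given $d_\parallel$ and $d_\perp$ fill an interval $(A_-,A_+]$, where
\begin{equation}
A_+=\frac{2\pi}{27}\,d_\parallel^2\,(1+\kappa)(2\kappa-1)^2 . \label{Aplus}
\end{equation}
The value $A_+$ is attained edge-on. The value $A_-$ is approached as $\chi\to1$, and $A_-\ge2\pi d_\parallel^2/27$.

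(b) If the inclination $i>0$ is known, $d_\parallel$ and $d_\perp$ determine $A$ uniquely.

(c) A noncircular shadow determines $A$ with no other input. Let $R$ be the radius of curvature of its boundary and $R'$ the derivative of $R$ with respect to the normal angle $\psi$, both at one end of the largest diameter. Put $q=1-2R/d_\parallel$ and $p=2R'/d_\parallel$. The equation
\begin{equation}
\frac{p^2}{q^3}=\frac{18(\rho-1)^4(\rho+1)^2}{(\rho^2-3)^3} \label{inv}
\end{equation}
has exactly one root $\rho\in(1+\sqrt2,3]$, and
\begin{align}
\chi^2&=\frac{\rho^2(3-\rho)+q\,\rho(\rho-1)(\rho^2-3)}{\rho+1}, \label{chi}\\
A&=\frac{\pi(\rho^2-1)}{4\rho^3}\,d_\parallel^2\left(1+\sqrt{1-\chi^2}\right). \label{Aexact}
\end{align}
\end{theorem}

\begin{proof}
(a) At fixed $\zeta>0$, Eq.~(\ref{tilt}) and Lemma~\ref{l2}(iii) show that $\kappa$ decreases strictly from $1$ at $i=0$ to $\cos(\zeta/3)$ at $i=\pi/2$. A hole with the given $\kappa$ therefore exists exactly when $\zeta\ge\zeta_*=3\arccos\kappa$. Its inclination is then unique (or irrelevant, if $\zeta=0$), and $d_\parallel$ fixes its mass. The compatible holes thus form a continuous family labeled by $\zeta\in[\zeta_*,\pi/2)$.

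Any two members have $k_\pm=1$, so by Theorem~\ref{t1}(b) their area ratio is $B^\nu$. Hence $A$ decreases strictly with $\zeta$ along the family. At $\zeta_*$ we have $M=d_\parallel/(6\sqrt3)$ and $\cos\zeta_*=4\kappa^3-3\kappa$, which gives Eq.~(\ref{Aplus}). The bound on $A_-$ follows from $A>8\pi M^2$ and Eq.~(\ref{bounds}).

(b) At fixed $M$ and $i>0$, and for $a>0$,
\[
-a\,\partial_a\ln\kappa=\Gamma(a,i)-\Gamma(u,0)>0 .
\]
Indeed, $\Gamma(a,i)>\Gamma(a,0)$ by Lemma~\ref{l2}(ii), and $\Gamma(a,0)\ge\Gamma(u,0)$ by Eq.~(\ref{Gpole}). So $\kappa$ fixes $\chi$, and $d_\parallel$ then fixes $M$.

(c) A noncircular shadow has $v>0$, and its largest diameter lies in the direction $\psi=\pi/2$. A convex curve with support function $t(\psi)$ has radius of curvature $t+t''$. With $t=T(M,u,v\cos\psi)$, at $\psi=\pi/2$ we obtain
\[
q=-v^2T_{ww}/T,\qquad p=-v^3T_{www}/T,
\]
evaluated at $w=0$. Set $M=1$ and $K=(r-1)^2W_r$. From Eq.~(\ref{grad}) and $\partial_wr=1/W_r$,
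\[
T_{ww}=-\frac2K,\qquad T_{www}=\frac{(r-1)^2}{2}\,T_{ww}^2\,\partial_r\ln K .
\]
Equation (\ref{Wr}) gives
\[
\partial_r\ln K=\frac3{r-1}+\frac{12(1-z)}{rP}-\frac{3(3-z)}{2r(1-z)} .
\]
At $w=0$ we have $r=\rho$, $z=(3-\rho)/(\rho+1)$ and $P=8(\rho^2-3)/(\rho+1)^2$. The first and last terms then cancel. Using $T^2=8\rho^3/(\rho^2-1)$, we find
\begin{align*}
-\frac{T_{ww}}{T}&=\frac{\rho+1}{\rho(\rho-1)(\rho^2-3)},\\
\frac{T_{www}}{T_{ww}^2}&=\frac{3(\rho-1)^3(\rho+1)}{2\rho(\rho^2-3)} .
\end{align*}
The factor $v$ cancels in $p^2/q^3$, leaving Eq.~(\ref{inv}). The right side of that equation has logarithmic derivative
\[
\frac{2(\rho^2-6\rho-3)}{(\rho^2-1)(\rho^2-3)}<0
\]
on $(1+\sqrt2,3]$, so the root is unique. The expression for $q$ now gives $v^2/M^2$, and Eq.~(\ref{pole}) gives $u^2/M^2$ and $M$. Equations (\ref{chi}) and (\ref{Aexact}) follow from $a^2=u^2+v^2$ and Eq.~(\ref{area}).
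\end{proof}

Two noncircular shadows therefore determine $\epsilon$ exactly, even if the mass, spin and axis all change. The circular case is a real exception. There Eq.~(\ref{pole}) gives $d\to4(1+\sqrt2)M$ as $\chi\to1$, so
\begin{equation}
\frac{A_-}{A_+}=\frac{27}{8}\,(3-2\sqrt2)\simeq0.579 .
\end{equation}
A circular shadow of exactly constant size is compatible with any $\epsilon$ between about $-0.42$ and $0.73$. Without information on the mass or spin, no gain in precision can narrow this range.

\begin{table}[t]
\renewcommand\arraystretch{1.4}
\caption{The quantity $k^2-1$ with its $1\,\sigma$ error. For a fixed spin axis it equals $\epsilon$ at constant $\chi$, and it is a lower bound on $\epsilon$ if $\chi$ decreases.}
\label{tab}
\begin{tabular}{l|c|c|c}
\hline\hline
Source & Interval & $\epsilon$ in Ref.~\cite{Wang} & $k^2-1$\\
\hline
M87* & April 5--6 & $0.015\pm0.224$ & $0.015\pm0.124$\\
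M87* & April 6--10 & $0.060\pm0.230$ & $0.056\pm0.127$\\
M87* & April 10--11 & $0.015\pm0.215$ & $0.015\pm0.106$\\
M87* & 2017--2018 & -- & $0.06^{+0.17}_{-0.21}$\\
Sgr A* & April 6--7 & $0.118\pm0.232$ & $0.041\pm0.196$\\
\hline\hline
\end{tabular}
\end{table}

The data of Section III give one diameter per epoch, so we apply Theorem~\ref{t1}(a). Treating the fractional diameter errors $e_0$ and $e_f$ as independent, the error of $k^2$ is $2k^2(e_0^2+e_f^2)^{1/2}$ to first order. Table~\ref{tab} lists the results, all of which agree with the area law.

The daily errors for M87* are about half those of \cite{Wang}. That paper noticed a similar reduction on omitting the calibration factor; here the factor cancels. The 2017--2018 comparison gives a mean rate $\epsilon/\Delta t\simeq0.06^{+0.16}_{-0.21}\ {\rm yr}^{-1}$ at constant spin. This error is about a hundred times smaller than the best one implied by \cite{Wang}, which is $0.230$ in four days, or $21\ {\rm yr}^{-1}$.

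If the spin does change, Eq.~(\ref{main}) shifts $\ln(1+\epsilon)$ by at most $|\ln B|$. For spins up to $0.9$ this is at most $1.44\,|\chi_f-\chi_0|$.

\section{Discussions and conclusions}
We have extended the imaging test of the area law from Schwarzschild to all subextremal Kerr black holes. One diameter gives the area change up to a spin factor whose exponent lies in the optimal range $[5/9,1]$. Two diameters and a dynamical mass give a test that is independent of the spin vector. Two diameters and a known nonzero inclination, or the shape of a noncircular shadow alone, give the area exactly.

The theorems concern the critical curve. The EHT sees an emission ring, and a change of its calibration factor between epochs would add an error that Table~\ref{tab} does not include. Photon ring measurements from space \cite{BHEX} should come closer to the critical curve, but the precision needed is high. Equation (\ref{grad}) and Lemma~\ref{l2}(iii) give $d=6\sqrt3M[1-b^2/(18M^2)+O(\chi^4)]$. At fixed $i>0$ it follows that
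\begin{equation}
A=\frac{4\pi}{27}\,d_\perp^2\left[1-\frac{5(1-\kappa)}{2\sin^2i}+O(\chi^4)\right].
\end{equation}
For a slowly spinning hole at $i=17^\circ$, a 1\% area thus requires $\kappa$ to about $3\times10^{-4}$. Theorem~\ref{t2}(c) uses still finer features of the curve and cannot be applied to present images.

Ordinary growth is also far too slow to detect. An accretion rate of $(3$--$20)\times10^{-4}\,M_\odot\,{\rm yr}^{-1}$ \cite{EHT8} changes the mass of M87* by less than one part in $10^{12}$ per year. The positive forecast $0.118\pm0.029$ for Sgr A* in \cite{Wang} was obtained by reducing the errors while keeping the present, statistically insignificant, difference of the central values. It should not be read as an expected signal. Imaging can search for anomalous area loss by a single supermassive black hole, but it does not rival mergers in detecting an increase. Like the merger tests \cite{Vangstein}, it assumes the Kerr geometry at each epoch, so an observation satisfying the condition in Eq.~(\ref{viol}) would contradict either that assumption or the area law.

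\end{document}
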